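\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cee}{\mathbb{C}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Convex plumbings without models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gay and Mark that a negative definite plumbing of symplectic surfaces with nonpositive row sums has small convex neighborhoods carrying compatible Lefschetz fibrations. The neighborhoods are cut out of the ambient manifold by two inequalities, so no model has to be built and no neighborhood theorem for configurations is needed.
\end{abstract}

\maketitle

\section{Introduction}

To replace a piece of a symplectic $4$--manifold by another, one wants to know that the piece has strongly convex boundary and to identify the contact structure there. Gay and Mark \cite{GM} did both for a large class of plumbings, and deduced that monodromy substitutions such as those of \cite{EMV} can be carried out symplectically. The purpose of this paper is to give a simpler proof of their theorem.

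Let $(X,\omega)$ be a symplectic $4$--manifold, and let $\C = C_1\cup\cdots\cup C_n$ be a union of closed, connected, embedded symplectic surfaces that meet $\omega$--orthogonally in double points, with connected plumbing graph $\Gamma$. Assume that the matrix $Q = (q_{ij}) = ([C_i]\cdot[C_j])$ is {\em negative definite} and that $s_i = \sum_j q_{ij}\leq 0$ for every $i$. Form a surface $\Sigma$ from the disjoint union of the $C_i$ by taking one connected sum for each edge of $\Gamma$, and summing $|s_i|$ disks onto $C_i$. Write $c_1,\ldots,c_k$ for the core circles of all the necks, and $\tau$ for the product of the right Dehn twists about them.

\begin{theorem}[Gay--Mark]\label{T:Main}
Inside any neighborhood of $\C$ there is a neighborhood $Z$ of $\C$ such that $(Z,\omega|_Z)$ has strongly convex boundary and carries a symplectic Lefschetz fibration $\pi: Z\to D^2$ with regular fiber $\Sigma$ and vanishing cycles $c_1,\ldots,c_k$. The only singular fiber is $\Sigma_0 = \pi^{-1}(0)$, and its closed components make up $\C$. The open book $(\Sigma,\tau)$ determined by $\pi$ supports the contact structure induced on $\partial Z$.
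\end{theorem}

The terms have the same meaning as in \cite{GM}. A Lefschetz fibration is {\em symplectic} if $\omega$ is positive on its fibers, including both branches at each critical point. The boundary is {\em strongly convex} if there is a primitive $\lambda$ of $\omega$ near it whose Liouville field $V$, given by $\iota_V\omega = \lambda$, points transversely outward. The total space has corners, and the contact structure is $\ker\lambda$ on the rounded boundary. An open book {\em supports} this structure if $d\lambda$ is positive on the open pages and $\lambda$ is positive on the binding, oriented as the boundary of a page.

We recall how the result was obtained before. Gay and Stipsicz \cite{GS} found convex neighborhoods and supporting open books by gluing together explicit pieces, one for each vertex and edge of $\Gamma$. The later open books of Park--Stipsicz \cite{PS} and Li--Min \cite{LMin} live on models of the same kind. Gay and Mark construct symplectic disk bundles whose Liouville fields have prescribed poles, plumb them, and then define $\pi$ piece by piece. The symplectic form, the Liouville field and the fibration must all match under every gluing map. Finally the model is carried into $X$ by a neighborhood theorem for configurations.

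The closest precedent for our argument is the work of McLean \cite{McL1} (see also \cite[Section 2.1]{LM}), who proves convexity directly in $X$. He takes a primitive of $\omega$ with positive residues, or ``wrapping numbers,'' along the $C_i$, and compares its poles with those of a logarithmic defining function for $\C$. We borrow this idea, though we do not use his theorem. We apply it to a complex-valued function $f$, whose level sets will be the fibers and whose argument will give the open book.

\begin{proof}[Proof of Theorem \ref{T:Main}]
In Section \ref{S:Liouville} we choose a section $\sigma$ of a Hermitian line bundle over $X$ with zero set $\C$, and a function $f: X\to\cee$ divisible by $\sigma$. For small $\delta>0$ the set
\begin{equation}\label{E:Z}
Z = \{\,|\sigma|\leq\delta,\ |f|\leq\delta^2\,\}
\end{equation}
is a compact neighborhood of $\C$ contained in the given one. Theorem \ref{T:fibration} shows that $Z$ and $\pi = f/\delta^2$ have all the properties claimed.
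\end{proof}

The function $f$ and the primitive $\lambda$ are produced independently of each other, in Lemmas \ref{L:function} and \ref{L:form}, each by a degree count. They are made to agree with a standard picture only near finitely many points, one for each binding component. Elsewhere their compatibility is automatic close to $\C$, because the poles of $\lambda$ dominate every choice that has been made. This is Theorem \ref{T:local}, and it takes the place of both the gluing and the neighborhood theorem.

\subsection*{Additional remarks}
The function $f$ is a smooth imitation of a holomorphic function on the resolution of a surface singularity, as in the Milnor open books of Caubel, N\'emethi and Popescu-Pampu \cite{CNP}. McLean \cite{McL2} has also associated open books to symplectic divisors in a normal form that imitates a resolution. A K\"ahler version of the estimate on poles appears in Seidel's survey \cite[Section 4]{Sei}. The linear system \eqref{E:system} and the local Liouville field \eqref{E:V} below are those of \cite{GS} and \cite{GM}.

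Note that the convexity theorem of \cite{McL1} does not apply to $|f|$. The zero set of $f$ consists of $\C$ together with some disks, and $\lambda$ must have no pole along these disks, since their boundaries form the binding. Handling the disks is the purpose of the standard picture just mentioned. Apart from elementary differential topology, we rely only on Darboux coordinates at a point of a symplectic surface and on the Picard--Lefschetz description of a fiber. Both are recalled where they are used.

\section{Liouville Fields}\label{S:Liouville}

Orient each $C_i$ by $\omega$. Orthogonal intersections are positive, so $q_{ij}\geq 0$ for $i\neq j$. Whenever $(z,w)$ are smooth complex-valued coordinates on an open set of $X$, we write $(r_1,\theta_1)$ and $(r_2,\theta_2)$ for the corresponding polar coordinates, and $\omega_0 = r_1dr_1\wedge d\theta_1 + r_2dr_2\wedge d\theta_2$.

Choose $|s_i|$ distinct {\em marked points} on $C_i$, away from the double points. By the Darboux theorem for symplectic submanifolds \cite[Section 3.4]{MS}, each is the center of a coordinate ball in which $\omega = \omega_0$ and $\C = \{w = 0\}$. We take these {\em marked charts} to be disjoint, and shrink them when convenient.

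For each $i$ there is a complex line bundle $L_i\to X$ with a section $\sigma_i$ that cuts out the oriented surface $C_i$ transversely, and that equals $w$ in some trivialization over each marked chart centered on $C_i$. Indeed, fix an $\omega$--compatible almost complex structure that is standard in the marked charts, and use the exponential map of its metric to form a tubular neighborhood of $C_i$. On this neighborhood take the pullback of the normal bundle with its tautological section. The section trivializes the bundle off $C_i$, so both extend over $X$. By construction $L_i$ has degree $q_{ij}$ on $C_j$.

Put $L = L_1\otimes\cdots\otimes L_n$ and $\sigma = \sigma_1\otimes\cdots\otimes\sigma_n$. Then $L$ has degree $s_j$ on $C_j$, and $\sigma/w$ is a smooth nonvanishing section in each marked chart. Give $L$ a Hermitian metric with $|\sigma| = |w|$ in the marked charts and $|\sigma| = 1$ outside a compact set. The sets $\{|\sigma|\leq\delta\}$, $0<\delta<1$, are then compact, and so form a basis of neighborhoods of $\C$.

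\begin{lemma}\label{L:function}
The dual bundle $L^*$ has a smooth section $t$ such that:
\begin{itemize}
\item The only zeros of $t$ on $\C$ are the marked points.
\item The function $f = t(\sigma): X\to\cee$ equals $zw$ in each marked chart.
\end{itemize}
\end{lemma}

\begin{proof}
Define $t$ near each marked point by $t(\sigma/w) = z$, and near each double point let it be any nonvanishing section. On $C_i$ we have now prescribed $|s_i|$ zeros of index $+1$, and $|s_i| = -s_i$ is the degree of $L^*$ on $C_i$. Thus the relative Euler number over the rest of $C_i$, a connected surface, is zero, and $t$ extends over $C_i$ with no further zeros. Extend it to $X$ by a partition of unity.
\end{proof}

\begin{lemma}\label{L:form}
There are positive constants $a_1,\ldots,a_n$, an open neighborhood $U$ of $\C$, and a primitive $\lambda$ of $\omega$ on $U - \C$ such that:
\begin{itemize}
\item If $x\in\C$, and $u_i$ is the function representing $\sigma_i$ in any trivialization of $L_i$ near $x$, then $\lambda - \sum_{i:\,x\in C_i} a_i\,d\arg u_i$ extends smoothly over a neighborhood of $x$.
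\item In each marked chart centered on $C_i$,
\begin{equation}\label{E:lambda}
\lambda = \tfrac12 r_1^2\,d\theta_1 + (a_i + \tfrac12 r_2^2)\,d\theta_2.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $Q$ is invertible, we may define the $a_i$ by
\begin{equation}\label{E:system}
-2\pi\sum_i a_iq_{ij} = \int_{C_j}\omega, \qquad j = 1,\ldots,n.
\end{equation}
If $a_j$ is the smallest of them, then $0 > \sum_i a_iq_{ij}\geq a_js_j$. As $s_j\leq 0$, this forces $a_j>0$, so all the $a_i$ are positive.

Choose a connection $\nabla$ on $L_i$, with curvature $F_i$, and let $\alpha_i = \im(\nabla\sigma_i/\sigma_i)$ on $X - C_i$. In a trivialization where $\nabla = d + A$ we have $\alpha_i = d\arg u_i + \im A$. Hence $d\alpha_i = \im F_i$, which is smooth on all of $X$ and has integral $-2\pi q_{ij}$ over $C_j$. By \eqref{E:system}, the closed form $\omega - \sum_i a_i\im F_i$ has integral zero over every $C_j$. The classes $[C_j]$ span the second homology of an open regular neighborhood $U$ of $\C$, so on $U$ this form equals $d\beta$ for a smooth $1$--form $\beta$. Then
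\[
\lambda = \beta + \sum_i a_i\alpha_i
\]
is a primitive of $\omega$ with the first property.

In a marked chart, the left side of \eqref{E:lambda} minus the right side is therefore smooth and closed, and equals $dg$ for some function $g$. Subtract $d(\chi g)$ from $\lambda$, where $\chi$ is a cutoff function supported in the chart and equal to $1$ near its center. This preserves the first property, and gives the second in a smaller chart.
\end{proof}

Let $V$ be the Liouville field of $\lambda$. In a marked chart centered on $C_i$ it is
\begin{equation}\label{E:V}
V = \frac{r_1}{2}\,\partial_{r_1} + \Bigl(\frac{r_2}{2} + \frac{a_i}{r_2}\Bigr)\partial_{r_2}.
\end{equation}

\begin{theorem}\label{T:local}
On some open neighborhood $N\subset U$ of $\C$ the following hold.
\begin{itemize}
\item The critical points of $f$ are the double points and the marked points, and all are of Lefschetz type.
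\item The form $\omega$ is positive on the level sets of $f$.
\item $V(\log|f|) > 0$ wherever $f\neq 0$.
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to check these statements near each $x\in\C$. We claim that there are coordinates $(z,w)$ centered at $x$, with $\omega = \omega_0$ {\em at the point $x$}, in which $f$ and $\lambda$ take the following form. Here $\kappa$ is a positive constant and $\gamma$ is a smooth $1$--form.
\begin{enumerate}
\item If $x$ is marked, then $f = zw$ and $\lambda$ is given by \eqref{E:lambda}.
\item If $x\in C_i\cap C_j$, $i\neq j$, then $f = \kappa zw$ and $\lambda = a_j\,d\theta_1 + a_i\,d\theta_2 + \gamma$.
\item If $x$ is any other point of $C_i$, then $f = \kappa w$ and $\lambda = a_i\,d\theta_2 + \gamma$.
\end{enumerate}
In case (1) use the marked chart. In case (2), neither $t$ nor any $\sigma_l$ with $l\neq i,j$ vanishes at $x$, so we can trivialize $L_i$ and $L_j$ in such a way that $f = u_ju_i$. At $x$, the differential $du_j$ vanishes on $T_xC_j$ and is an orientation-preserving isomorphism on the $\omega$--orthogonal complement $T_xC_i$. The same holds with $i$ and $j$ exchanged, so suitable positive multiples $z$ of $u_j$ and $w$ of $u_i$ are coordinates with $\omega = \omega_0$ at $x$. In case (3) we can likewise arrange $f = u_i$. We take for $w$ a suitable positive multiple of $u_i$, and for $z$ any function vanishing at $x$ whose differential is symplectic on $T_xC_i$ and zero on its $\omega$--orthogonal complement. In both cases Lemma \ref{L:form} gives the expression for $\lambda$. This proves the claim.

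Each of these charts is orientation-preserving near $x$, and $f$ is holomorphic in it. By continuity, $\omega$ is positive on all complex tangent lines near $x$. The first two statements follow.

For the third, in case (1) formula \eqref{E:V} gives $V(\log|f|) = 1 + a_i/r_2^2 > 0$. In case (2) let $M = (r_1^{-2} + r_2^{-2})^{1/2}$, the Euclidean norm of $d\log|f|$. As we approach $x$ through points where $f\neq 0$, we have $M\to\infty$ and $\omega\to\omega_0$, while $\lambda = O(M)$ and $\gamma = O(1)$. So $V$ differs by $o(M)$ from the $\omega_0$--dual of $a_j\,d\theta_1 + a_i\,d\theta_2$:
\[
V = \frac{a_j}{r_1}\,\partial_{r_1} + \frac{a_i}{r_2}\,\partial_{r_2} + o(M).
\]
Therefore
\[
V(\log|f|) = \frac{a_j}{r_1^2} + \frac{a_i}{r_2^2} + o(M^2) \geq \bigl(\min(a_i,a_j) - o(1)\bigr)M^2,
\]
which is positive near $x$. In case (3) the same computation, with $M = 1/r_2$ and the terms in $r_1$ and $\theta_1$ omitted, gives $V(\log|f|) = (a_i + o(1))/r_2^2 > 0$.
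\end{proof}

\section{Fibered Neighborhoods}

It remains to cut $f$ down to a fibration with compact fibers and to examine the boundary. All the computations this requires take place in the marked charts.

\begin{theorem}\label{T:fibration}
For all sufficiently small $\delta>0$, the set $Z$ of \eqref{E:Z} and the map $\pi = f/\delta^2: Z\to D^2$ have the following properties.
\begin{itemize}
\item $\pi$ is a symplectic Lefschetz fibration. Its only singular fiber is $\Sigma_0 = \pi^{-1}(0)$, the union of $\C$ and one disk through each marked point.
\item The regular fiber is $\Sigma$, the vanishing cycles are $c_1,\ldots,c_k$, and the monodromy is $\tau$.
\item $V$ points transversely out of $Z$, both before and after the corners are rounded.
\item The open book determined by $\pi$ supports the contact structure $\ker\lambda$ on the rounded boundary.
\end{itemize}
\end{theorem}

\begin{proof}
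Let $W$ be the union of the open marked charts. As $t$ has no zero on the compact set $\C - W$, there is an $\epsilon>0$ for which $W\cup\{|t|>\epsilon\}$ is a neighborhood of $\C$. Take $\delta<\min(\epsilon,1)$ so small that $\{|\sigma|\leq\delta\}$ lies in this neighborhood and in $N$, and that each marked chart contains the bidisk $\{r_1,r_2\leq 2\delta\}$. In a marked chart,
\[
Z = \{r_2\leq\delta,\ r_1r_2\leq\delta^2\}.
\]
On $Z - W$ we have $|t|>\delta$. Since $|f| = |t||\sigma|$, it follows that $|\sigma|<\delta$ there, and that $f$ vanishes there only along $\C$.

Consequently $\Sigma_0$ is the union of $\C$ with the disks $\{z = 0,\ r_2\leq\delta\}$ in the marked charts. The boundary of $Z$ consists of the vertical part $\pi^{-1}(\partial D^2)$ and the solid tori $\{r_1\leq\delta,\ r_2 = \delta\}$. Near these solid tori $(f,r_2,\theta_2)$ are coordinates, in which $Z$ is the product of a disk and a half-open annulus, and $f$ is the projection to the disk. Together with Theorem \ref{T:local} and Ehresmann's fibration theorem, this shows that $Z$ is a compact manifold with corners and $\pi$ is a symplectic Lefschetz fibration. All its critical points lie in $\Sigma_0$. There is at least one, since $\sum_i s_i<0$ by definiteness.

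By Picard--Lefschetz theory \cite[Section 8.2]{GoS}, a regular fiber is obtained from $\Sigma_0$ by replacing the pair of disks $\{zw = 0\}$ at each node by an annulus $\{zw = \mathrm{const}\}$. The cores of these annuli are the vanishing cycles, and the monodromy relative to the boundary is the product of the right Dehn twists about them. Each replacement is a connected sum, and $\Sigma_0$ has one node for each edge of $\Gamma$ and $|s_i|$ nodes joining $C_i$ to disks. This proves the second statement.

The field $V$ points outward along the vertical boundary by Theorem \ref{T:local}, and along the solid tori by \eqref{E:V}. In a marked chart $\partial Z$ is the graph $r_2 = \min(\delta,\delta^2/r_1)$. We round the corner by replacing this with $r_2 = h(r_1)$, where $h$ is smooth, positive and nonincreasing, and equals that minimum outside $[\delta/2,3\delta/2]$. Call the resulting smooth boundary $Y$. It still lies in $\{|\sigma|\leq\delta\}$, and by \eqref{E:V}
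\[
V\bigl(r_2 - h(r_1)\bigr) = \frac{r_2}{2} + \frac{a_i}{r_2} - \frac{r_1h'(r_1)}{2} > 0.
\]
Thus $V$ points outward along $Y$, and $\lambda|_Y$ is a positive contact form.

The open book determined by $\pi$ has binding $\partial\Sigma_0$, and its pages are the level sets of $\arg f$, a function the rounding does not affect. Outside the marked charts the pages lie in fibers of $\pi$, so $d\lambda = \omega$ is positive on them. In a marked chart a page is given by $r_2 = h(r_1)$ and $\theta_1+\theta_2 = \mathrm{const}$. The coordinates $(r_1,\theta_1)$ on it are positively oriented, because for $r_1>3\delta/2$ the page lies in a fiber, on which $z$ is a holomorphic coordinate. The restriction of $\omega$ to the page is
\[
(r_1 - hh')\,dr_1\wedge d\theta_1,
\]
which is positive for $r_1>0$. Finally, the boundary orientation of the binding $\{r_1 = 0\}$ is that of decreasing $\theta_1$, that is, of increasing $\theta_2$. By \eqref{E:lambda}, $\lambda$ restricts there to the positive form $(a_i + \frac12\delta^2)\,d\theta_2$.
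\end{proof}

\begin{remark}
Some authors ask in addition that $\omega$ be K\"ahler in a Lefschetz chart at each critical point. Theorem \ref{T:Main} does not require this, but it already holds at the marked points and is easily arranged at a point of $C_i\cap C_j$. In Darboux coordinates centered there with $C_i = \{w = 0\}$, orthogonality makes $C_j$ a graph $z = g(w)$ with $g = O(|w|^2)$. The flow of the $\omega$--dual of $dH_s$, where $H_s = \im(\bar gz)/(1 + s^2\det dg)$ and $0\leq s\leq 1$, fixes $\{w = 0\}$ and carries $\{z = 0\}$ to $\{z = sg(w)\}$ near the origin. So there is a Darboux chart in which both surfaces are axes. Take the almost complex structure of Section \ref{S:Liouville} to be standard in this chart too. Then $\sigma/(zw)$ is smooth and nonvanishing near the origin, and in Lemma \ref{L:function} we may choose $t$ so that $f = zw$ there.
\end{remark}

\end{document}
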